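\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spp}{\mathfrak{sp}}

\begin{document}
\title{Clique separators and stable homology of necklace Lie algebras}
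\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ginzburg and Schedler identified the stable homology of the necklace Lie
algebra of a quiver with the homology of certain complexes of labeled ribbon
graphs. We show that such a complex is acyclic whenever its labels are separated
by a clique. For every quiver we find the image of the stable homology in the
cohomology of moduli spaces of curves, and we classify the quivers for which
this image accounts for all of the graph homology.

We then study vertices without loops. We compute the Euler characteristics of
all the complexes for quivers with chordal underlying graph, including the
Dynkin quivers. For quivers without loops we determine exactly which complexes
have nonzero homology.
\end{abstract}

Our results fall into two groups. Those stated in Sect.~\ref{intro1} compare the
stable homology of necklace Lie algebras with the cohomology of moduli spaces of
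curves. Those stated in Sect.~\ref{intro2} concern the additional homology
created by vertices of the quiver which carry no loop.

\section{Stable homology and moduli of curves}\label{intro1}

\subsection{Graph homology for quivers.}\label{gh}
We work over a field $\kk$ of characteristic zero. Let $Q$ be a finite quiver
with vertex set $I$. Write $i\sim j$ if an arrow joins $i$ and $j$ in either
direction, and let $G$ be the graph on $I$ with this adjacency relation. A
vertex $i$ is \textbf{looped} if $i\sim i$, and \textbf{loopless} otherwise. Let
$NQ$ be the quiver in which each arrow of $Q$ is repeated $N$ times. The cyclic
paths of length $\geq 2$ in its double span a Lie algebra under the necklace
bracket of \cite{BLB}, \cite{G}. The union of these Lie algebras over all $N$
depends only on $G$, and is denoted $L_{\infty G}$. Its homology is a Hopf
algebra, with primitive part $PH_*(L_{\infty G})$.

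When $G$ is one looped vertex, Kontsevich \cite{K1} expressed this primitive part
through the cohomology of the moduli spaces $\M_{g,m}$ of smooth pointed curves;
see also \cite{CV}. For general $G$, Ginzburg and Schedler obtained the following
description. Let $X$ be an unordered $m$-tuple of elements of $I$, and let
$\supp X\subset I$ be the set of elements which occur in it. We always assume
$m\geq1$ and $2g-2+m>0$. Consider connected ribbon graphs of genus $g$, with all
valences $\geq3$, whose $m$ faces are labeled by $X$ in such a way that the labels
$i,j$ on the two sides of any edge satisfy $i\sim j$. Oriented graphs of this kind
span a complex $RG^{g,X}(G)$ under edge contraction. We grade it by the number of
vertices, and write $\HH^{g,X}_k(G)$ for its homology. The main theorem of
\cite{GS} (Theorem 1.2.3, in the form in which it is proved in \S3.2 there) is the
isomorphism
\begin{equation}\label{gs}
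PH_k(L_{\infty G})\cong \mathsf R_k(G)\oplus\bigoplus_{g,X}\HH_k^{g,X}(G).
\end{equation}
Here $\mathsf R_k(G)$ has one summand $PH_k(\spp(2\infty))$ for each loop of $G$,
and one summand $PH_k(\gl(\infty))$ for each other edge. These are
one-dimensional for $k\equiv3\pmod 4$ and for odd $k$, respectively, and are
zero otherwise.

The groups $\HH_k^{g,X}(G)$ are not computed in \cite{GS}. That paper points out
the difficulty of relating them to $\M_{g,m}$, asks when Poincar\'e duality is
available (Remark 1.2.6), and proposes finding their Euler characteristics
(Remark 2.5.2). The passage from stable homology to graph complexes has since been
developed much further \cite{Do}, \cite{Po}, and ribbon graphs labeled without an
adjacency condition are studied in \cite{U}. We know of no later work which
evaluates the right side of \eqref{gs} in the presence of such a condition.

\subsection{The comparison map.}
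Let $G^{\max}$ be the graph on $I$ in which $i\sim j$ for all $i,j$, equal or not.
Let $\Sigma_X\subset\Sigma_m$ be the stabilizer of an ordering of $X$. For
$G^{\max}$ the labeling is unrestricted, so the usual cell decomposition of moduli
space gives
$\HH_k^{g,X}(G^{\max})\cong H^{4g-4+2m-k}(\M_{g,m}/\Sigma_X,\kk)$; see
\eqref{pd}. The inclusion $RG^{g,X}(G)\subset RG^{g,X}(G^{\max})$ therefore
induces a map
\begin{equation}
\Theta^{g,X}:\ \HH_k^{g,X}(G)\longrightarrow H^{4g-4+2m-k}(\M_{g,m}/\Sigma_X,\kk).
\end{equation}
Let $\Theta$ be the direct sum of these maps over all $k,g,X$.

\begin{defn}
A subset $K\subset I$, possibly empty, is a \textbf{clique} if $i\sim j$ for all
$i,j\in K$. In particular, \emph{every vertex of a clique is looped}. A subset
$J\subset I$ is \textbf{split} if $J=A\sqcup K\sqcup B$, where $K$ is a clique,
$A\neq\emptyset$, no edge joins $A$ to $B$, and either $B\neq\emptyset$ or $A$
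consists of one loopless vertex.
\end{defn}

\begin{defn}
A \textbf{hole} of $G$ is a cycle on at least four distinct vertices, in which no
two distinct nonconsecutive vertices are adjacent. We call $G$
\textbf{triangulable} if it has no hole, and the neighbors of each loopless vertex
form a clique.
\end{defn}

When all vertices are looped, triangulable means chordal. Our main result is the
following.

\begin{thm}\label{main}
Let $G$ be any graph.
\begin{itemize}
\item[(i)] If $\supp X$ is split, then $\HH_k^{g,X}(G)=0$ for all $g$ and $k$.
\item[(ii)] The map $\Theta^{g,X}$ is an isomorphism if $\supp X$ is a clique, and
is zero otherwise.
\item[(iii)] If $G$ is triangulable, then $\Theta$ is injective, and
\begin{equation}\label{formula}
PH_k(L_{\infty G})\cong\mathsf R_k(G)\oplus
\bigoplus_{\substack{g,\,X\\ \supp X\ \mathrm{a\ clique}}}
H^{4g-4+2m-k}(\M_{g,m}/\Sigma_X,\kk).
\end{equation}
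If $G$ is not triangulable, then the kernel of $\Theta$ is infinite-dimensional.
\end{itemize}
\end{thm}

For one looped vertex, \eqref{formula} is Kontsevich's theorem. It also applies to
any tree with a loop added at each vertex; then only tuples supported on one
vertex or one edge contribute. For the Calogero--Moser quiver, which has one looped
vertex joined to one loopless vertex, it says that the second vertex adds nothing
to Kontsevich's answer except $PH_*(\gl(\infty))$.

Part (i) yields a gluing formula for arbitrary graphs. Write $G_J$ for the subgraph
induced on $J\subset I$.

\begin{cor}\label{glue}
Suppose that $I=I_1\cup I_2$, that $K=I_1\cap I_2$ is a clique, and that no edge
joins $I_1\setminus K$ to $I_2\setminus K$. Then, compatibly with the
decompositions \eqref{gs},
$$PH_*(L_{\infty G})\oplus PH_*(L_{\infty G_K})\cong
PH_*(L_{\infty G_{I_1}})\oplus PH_*(L_{\infty G_{I_2}}).$$
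\end{cor}

\begin{rem}
The spaces of labeled metric ribbon graphs need not satisfy Poincar\'e duality,
even when \eqref{formula} holds. Let $G$ be a path $a,b,c$ with $b$ looped, and
take $g=0$, $X=(a,b,c)$. In terms of face perimeters, the space is
$\{p_b\geq p_a+p_c\}\subset\R_{>0}^3$. It is nonempty and has no compactly
supported cohomology. This is the simplest instance of (i).
\end{rem}

\begin{rem}
Part (i) was suggested by a fact from statistics: the normalizing constant of the
Wishart distribution attached to a graph factors along clique separators
\cite{R}. That constant resembles a Penner matrix integral with prescribed zero
entries. The analogy plays no role in the proofs.
\end{rem}

\section{Loopless vertices}\label{intro2}

\subsection{Euler characteristics.}
A graph with two adjacent loopless vertices is never triangulable. We can
nevertheless say exactly how the Euler characteristic
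$$\chi^{g,X}(G)=\sum_k(-1)^k\dim\HH_k^{g,X}(G)$$
depends on the loops. Let $G^\circ$ be $G$ with every vertex made looped. For
$J\subset I$, let $u(J)$ be the number of loopless vertices of $J$ which are
adjacent to all other vertices of $J$. Put $\epsilon(J)=1$ if $J$ is a clique of
$G^\circ$, and $\epsilon(J)=0$ otherwise. Finally, let $e$ denote the ordinary (not
the orbifold) Euler characteristic.

\begin{thm}\label{euler}
Let $G$ be any graph and $J=\supp X$. Then
\begin{equation}\label{eul1}
\chi^{g,X}(G)=\chi^{g,X}(G^\circ)-u(J)\,e(\M_{g,m}/\Sigma_X).
\end{equation}
If $G$ has no hole, then, whichever vertices are looped,
\begin{equation}\label{eul2}
\chi^{g,X}(G)=\bigl(\epsilon(J)-u(J)\bigr)\,e(\M_{g,m}/\Sigma_X).
\end{equation}
\end{thm}

The numbers $e(\M_{g,m}/\Sigma_X)$ can be read off from the
$\Sigma_m$-equivariant Euler characteristic of $\M_{g,m}$, which is known
\cite{Ge}, \cite{Go}. For a Dynkin quiver, \eqref{eul2} gives
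$-e(\M_{g,m}/\Sigma_X)$ if $J$ consists of a vertex and a nonempty set of its
neighbors, and zero in all other cases.

\subsection{The abelianization.}
Morita, Sakasai and Suzuki \cite{MSS} proved that $H_1(L_{\infty G})=0$ when $G$ is
one looped vertex. Without loops the situation is the opposite. This gives a
converse to Theorem \ref{main}(i) for two families of graphs.

\begin{thm}\label{ab}
{\rm(i)} Suppose that $J=\supp X$ consists of loopless vertices. If $G_J$ is
connected and has at least two vertices, then $\HH_1^{g,X}(G)\neq0$ for every $g$.
Otherwise $RG^{g,X}(G)=0$.

{\rm(ii)} Suppose that $G$ has no loops, or that it becomes a forest when its loops
are erased. Then a nonempty $J\subset I$ is split if and only if
$\HH_*^{g,X}(G)=0$ for all $g$ and all $X$ with support $J$.
\end{thm}

We do not know whether (ii) holds for every graph. Nor do we determine all the Betti
numbers of $\ker\Theta$ when $G$ is not triangulable.

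\subsection{Organization of the article.}
In Section \ref{van} we pass from ribbon graphs to arc systems and prove the
vanishing statement. In Section \ref{nonvan} we construct two families of nonzero
classes, and deduce Theorems \ref{ab} and \ref{main}. Section \ref{eul} contains
the proof of Theorem \ref{euler}.

\begin{ntn}
For a finite set $Y$, we write $\det(Y)$ for the top exterior power of $\kk^Y$. A
group used as a subscript denotes coinvariants.
\end{ntn}

\section{Vanishing}\label{van}

\subsection{Reminder on arc systems.}\label{arcs}
The facts recalled here can be found in \cite{H}, \cite{Ha} and \cite[\S2]{Mo}. Fix
$g$ and $X$. Let $S$ be a closed oriented surface of genus $g$, with a set $P$ of $m$
marked points labeled by $X$. Let $\Mod$ be the group of isotopy classes of
homeomorphisms of $(S,P)$ preserving the orientation and the labels.

An \textbf{arc} is an isotopy class of simple paths, possibly closed, which meet $P$
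exactly in their endpoints. We require it to be \emph{essential}: it may not be a
loop bounding a disc with no marked point inside. An \textbf{arc system} is a set of
distinct arcs which can be drawn with disjoint interiors. There are finitely many
$\Mod$-orbits of arc systems.

Cutting $S$ along a system $\sigma$ gives a compact surface $R_\sigma$, whose boundary
is divided into sides by labeled \textbf{corners}. Since $2g-2+m>0$, no component of
$R_\sigma$ is a monogon or bigon without interior marked points. The systems
containing $\sigma$ correspond to the systems of essential arcs in $R_\sigma$ which
are not isotopic to sides.

We say that $\sigma$ \textbf{fills} if each component of $R_\sigma$ is a polygon with
no interior marked point. Equivalently, $\sigma$ meets every simple closed curve which
is not null-homotopic in $S\setminus P$. We say that $\sigma$ \textbf{quasi-fills} if
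each component is a polygon with at most one interior marked point. The arcs of a
quasi-filling system form a connected graph, and its stabilizer in $\Mod$ is finite.

Call an arc \textbf{admissible} if the labels of its endpoints are adjacent in $G$,
and a system admissible if all its arcs are. (The coarse geometry of such arcs is
studied in \cite{Ko}; arcs joining two given sets of points appear in proofs of
homological stability \cite{W}.) Put
$$C_n(G)=\bigoplus_{\tau}\det(\tau)\otimes\det(P),$$
where $\tau$ runs over admissible filling systems of $n$ arcs. The differential is the
alternating sum of the deletions of one arc, with nonfilling terms omitted. Each
$C_n(G)$ is a finite sum of $\Mod$-modules induced from characters of finite subgroups,
so it is projective.

The graph dual to a filling system is a ribbon graph with valences $\geq3$. It has a
vertex for each polygon and a face for each point of $P$, and deleting an arc contracts
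the dual edge. An orientation of a ribbon graph with edges $E$ and faces $F$ is an
orientation of $\R^E\oplus\R^F$. Hence
\begin{equation}\label{coinv}
RG^{g,X}_k(G)=C_{2g-2+m+k}(G)_{\Mod}.
\end{equation}

We need the cell decomposition of Harer, Mumford and Thurston in the following form.

\begin{thm}[\cite{H}; see also \cite{Mo}]
Let $P'\subset P$ be a nonempty $\Mod$-stable subset. The space of positively weighted
quasi-filling systems whose set of endpoints is exactly $P'$ is $\Mod$-equivariantly
homeomorphic to $\mathcal T_{g,m}\times\R_{>0}^{P'}$, where $\mathcal T_{g,m}$ is
Teichm\"uller space.
\end{thm}

Let $B_n(P')=\bigoplus_\sigma\det(\sigma)\otimes\det(P')$, summed over such systems with
$n$ arcs, with the cellular differential. The orientation character of
$\mathcal T_{g,m}\times\R_{>0}^{P'}$ is $\det(P')$. Poincar\'e duality for the quotient
orbifold therefore gives
\begin{equation}\label{pd}
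H_n\bigl(B(P')_{\Mod}\bigr)\cong H^{6g-6+2m+\#P'-n}(\M_{g,m}/\Sigma_X,\kk).
\end{equation}
Since $B(P)=C(G^{\max})$, this includes the isomorphism used to define $\Theta$.

\subsection{Split supports.}
We will fix the arcs which meet one side of the splitting, and find a further arc that
can be added or removed freely.

\begin{prop}\label{acyc}
If $\supp X$ is split, then $C(G)$ is contractible as a complex of $\Mod$-modules. In
particular, $RG^{g,X}(G)$ is acyclic.
\end{prop}

\begin{proof}
As $C(G)$ is a bounded complex of projectives, it is enough to show that it is acyclic.
Write $\supp X=A\sqcup K\sqcup B$ as in the definition. We speak of $A$-points,
$K$-corners, and so on, according to labels.

Filter $C(G)$ by the number of arcs having an end at an $A$-point. The associated graded
complex is a direct sum of complexes $C_\alpha$, indexed by the set $\alpha$ of these
arcs. The complex $C_\alpha$ is spanned by the admissible filling systems
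$\alpha\sqcup\beta$ in which $\beta$ has no end at an $A$-point, and its differential
deletes arcs of $\beta$. Fix $\alpha$ with $C_\alpha\neq0$. Every $A$-point is then an
endpoint of $\alpha$, and no $B$-point is. So all corners of $R_\alpha$ are $A$-corners or
$K$-corners, and each side has an $A$-corner at one end at least.

We first choose a component $R$ of $R_\alpha$ with a $K$-corner. If $B\neq\emptyset$, let
$R$ be a component containing a $B$-point $b$. Take a system $\alpha\sqcup\beta$ occurring
in $C_\alpha$. It is a connected graph, so some path in $\beta$ leads from $b$ to a corner
of $R$, and this must be a $K$-corner. If $B=\emptyset$, then $A$ is one loopless vertex,
so $A$-corners and $K$-corners alternate along $\partial R_\alpha$. In this case let $R$ be
any component.

Start at a $K$-corner of $R$ and follow the boundary to the next $K$-corner, which may be the
same one. This path passes at least one intermediate corner, and all its intermediate corners
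are $A$-corners. Push its interior slightly into $R$. We obtain a path $\delta$ which cuts off
from $R$ a thin polygon $D$, without interior marked points.

We claim that $\delta$ is essential. Suppose that it is a loop bounding a disc $\Delta$ with no
marked point inside. The only marked point in the closure of $\Delta$ is a $K$-point, so no arc
of $\alpha$ lies in $\Delta$. Thus $\Delta$ is one of the two pieces $D$ and $R\setminus D$. It
is not $D$, which has an $A$-corner. If $B\neq\emptyset$, it is not $R\setminus D$, which
contains $b$. If $B=\emptyset$, then $D$ is a triangle, and $\Delta=R\setminus D$ would make $R$
a bigon without interior marked points. This proves the claim. Since $K$ is a clique, $\delta$
is an admissible arc, and it has no end at an $A$-point.

Now let $\alpha\sqcup\beta$ be any system occurring in $C_\alpha$. No arc of $\beta$ ends at an
$A$-corner, so we may take $D$ thin enough to miss the interiors of these arcs. Hence
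$\alpha\cup\beta\cup\{\delta\}$ is an admissible filling system. Conversely, suppose that
$\delta\in\beta$. Every diagonal of $D$ ends at an $A$-corner, so $D$ is one of the polygons of
$\alpha\sqcup\beta$. All its sides but one lie in $\alpha$. Thus $\delta$ separates $D$ from a
different polygon, and the system still fills when $\delta$ is removed.

It follows that exterior multiplication by $\delta$ is a contracting homotopy of $C_\alpha$. The
filtration is finite, so $C(G)$ is acyclic.
\end{proof}

\section{Nonvanishing}\label{nonvan}

\subsection{A cocycle on graphs with one vertex.}
In this subsection we use the equivalent description of an orientation \cite{CV} as an ordering of
the vertices together with a direction on each edge. Exchanging two vertices or reversing one edge
changes the sign. Suppose that $\Gamma$ has two vertices, and that its nonloop edges
$e_1,\dots,e_r$ are all directed from the first to the second. Then
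$d\Gamma=\sum_i\Gamma/e_i$, where the remaining edges keep their directions.

The length of a face is the number of edges along it, counted with multiplicity. Call a face looped
or loopless according to its label, and call a graph \textbf{good} if all its looped faces have
length one.

\begin{prop}\label{cocycle}
Suppose that each looped vertex occurs at most once in $X$, and that no two distinct looped vertices
of $\supp X$ are adjacent. Then every good graph with one vertex represents a nonzero class in
$\HH_1^{g,X}(G)$.
\end{prop}

\begin{proof}
Choose distinct scalars $\lambda_i$, $i\in I$. For a directed edge $e$, let $l(e)$ and $r(e)$ be the
labels on its left and right. Put
$$w(e)=\begin{cases}
(\lambda_{l(e)}-\lambda_{r(e)})^{-1}&\text{if neither label is looped,}\\
1&\text{if only $l(e)$ is looped,}\\
-1&\text{if only $r(e)$ is looped.}
\end{cases}$$
In the first case $l(e)\neq r(e)$, because the labels are adjacent. (This weight is an antisymmetric
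variant of the propagator in \cite{K2}.) By our hypotheses, an edge with looped faces on both sides
has the same face on both sides, and this does not happen in a good graph. For a graph with one
vertex, put $\phi(\Gamma)=\prod_e w(e)$ if $\Gamma$ is good, and $\phi(\Gamma)=0$ otherwise. Reversing
$e$ changes the sign of $w(e)$, so $\phi$ is a linear form on $RG_1^{g,X}(G)$. Every graph with one
vertex is a cycle, and $\phi$ is nonzero on the good ones. It remains to show that $\phi(d\Gamma)=0$
when $\Gamma$ has two vertices. Direct $e_1,\dots,e_r$ as above.

Suppose first that $\Gamma$ is good. A face of length one is bounded by a loop, so each $e_i$ has
loopless faces on both sides. Hence
$$\phi(d\Gamma)=\Bigl(\prod_e w(e)\Bigr)\sum_{i}\bigl(\lambda_{l(e_i)}-\lambda_{r(e_i)}\bigr).$$
Consider the sum of $\lambda_{l(h)}-\lambda_{r(h)}$ over all half-edges $h$ leaving the first vertex.
It telescopes to zero. The two halves of any loop cancel, so it equals the sum in the display.

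Suppose next that $\Gamma$ is not good. We may assume that some $\Gamma/e_i$ is good. Contracting $e_i$
shortens only the faces beside it, and at most one of these is looped. So exactly one looped face $F$
of $\Gamma$ has length greater than one. Either $F$ has length three and runs along $e_i$ twice, or it
has length two and runs along $e_i$ once. In the first case the two passages are consecutive, which
forces a vertex of valence one. So $F$ is bounded by $e_i$ and another nonloop edge $e_j$, and only
these two edges give good graphs when contracted. The face $F$ lies to the left of one and to the right
of the other. Thus $w(e_i)=-w(e_j)$, and $\phi(\Gamma/e_i)+\phi(\Gamma/e_j)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ab}.}
(i) An admissible filling system is a connected graph with at least one arc. When $J$ consists of
loopless vertices, its existence forces $G_J$ to be connected with at least two vertices.

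Assume this condition. Then the relation ``having adjacent labels'' defines a connected graph on $P$.
Order the points as $p_1,\dots,p_m$ so that each point after the first is related to an earlier one.
Gluing opposite sides of a $(4g+2)$-gon gives a surface of genus $g$ with two vertices, joined by $2g+1$
edges. Take these vertices to be $p_1$ and $p_2$. Attach $p_3,\dots,p_m$ in turn, each by a single new
edge to an earlier related point. The complement of the resulting graph is one polygon with
$2(2g+m-1)\geq4$ sides. The dual ribbon graph has one vertex and no looped face, so Proposition
\ref{cocycle} applies.

(ii) One direction is Proposition \ref{acyc}. Suppose that $J$ is not split. Then $G_J$ is connected and
is not a single loopless vertex. If $J$ consists of loopless vertices, apply (i). If $J$ is a clique, then
$RG^{g,X}(G)=RG^{g,X}(G^{\max})$, and $H^0(\M_{g,m}/\Sigma_X,\kk)$ supplies a nonzero class.

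In the remaining case $G_J$ is a tree with some loops added. It has at least three vertices, since an edge
with exactly one looped end is split. Each looped vertex is a leaf, since otherwise it would be a separating
clique. In particular, distinct looped vertices are not adjacent. Let $g=0$, let $X$ contain each element of
$J$ once, and draw the tree on the sphere. The dual graph is good and has one vertex, so Proposition
\ref{cocycle} applies again. \qed

\subsection{Classes in genus zero.}
Let $g=0$. A \textbf{cut point} of a filling system is a marked point whose removal, together with all arcs
ending at it, leaves a disconnected graph. The admissible filling systems which have a cut point with looped
label span a $\Mod$-stable subcomplex $C^{\mathrm{cut}}\subset C(G)$.

\begin{lemma}\label{cut}
The complex $C^{\mathrm{cut}}$ is acyclic.
\end{lemma}

\begin{proof}
Filter by the number of arcs with distinct endpoints. The associated graded complex is a direct sum indexed by
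the set $\alpha$ of these arcs. Such an $\alpha$ is a connected graph on the sphere with vertex set $P$, so it
already fills. Adding loops to it does not change its cut points. The summand of $\alpha$ is therefore spanned
by all sets of noncrossing diagonals of its polygons, each of which joins two corners at one and the same point
with looped label.

Let $p$ be a cut point of $\alpha$ with looped label. Some two arcs which are consecutive around $p$ lead to
different components of the graph with $p$ removed. The boundary of the polygon between them must pass through
$p$ a second time. In this polygon choose two corners at $p$ such that one of the boundary paths between them has
no other corner at $p$. They are not the ends of a side, because $\alpha$ has no loops. Let $\delta$ be the
diagonal joining them.

A diagonal which crosses $\delta$ has an end at a point $q\neq p$. If both its ends were at $q$, we would have two
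closed curves on the sphere meeting transversally exactly once, which is impossible. So $\delta$ crosses none of
the diagonals under consideration, and exterior multiplication by $\delta$ contracts the summand.
\end{proof}

\begin{prop}\label{theta}
Let $x,y$ be distinct nonadjacent looped vertices. Suppose that {\rm(a)} they have a common loopless neighbor $v$,
or {\rm(b)} they lie on a common hole. Then $\HH_*^{0,X}(G)\neq0$ for infinitely many $X$ containing both $x$ and $y$.
\end{prop}

\begin{proof}
Let $r\geq3$ be odd, and label the poles of the sphere by $x$ and $y$. In case (a), draw $r$ meridians, and subdivide
each by one point labeled $v$. In case (b), draw $2r$ meridians, and make them copies, alternately, of the two paths
from $x$ to $y$ which form the hole. This defines a tuple $X$, depending on $r$, and an admissible filling system
$\theta$.

The corners of each polygon of $\theta$ read $x,v,y,v$ in case (a), and read around the hole in case (b). So no
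diagonal is admissible, and no admissible system properly contains $\theta$. The stabilizer of $\theta$ fixes both
poles, and hence is the group of rotations of order $r$. As $r$ is odd, it preserves the orientation of $\theta$.
Thus $\theta$ gives a basis element of $RG^{0,X}(G)$, whose coefficient in every boundary is zero.

If an arc of $\theta$ is deleted, some interior point of its meridian remains attached to the rest through only one
pole. That pole is then a cut point. So $d\theta\in C^{\mathrm{cut}}$, and by Lemma \ref{cut} we have $d\theta=dc$ for
some $c\in C^{\mathrm{cut}}$. Since $\theta$ has no cut point, no translate of it occurs in $c$. The image of the cycle
$\theta-c$ in $RG^{0,X}(G)$ thus contains $\theta$ with coefficient one, and is not a boundary.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Part (i) is Proposition \ref{acyc}.

(ii) If $J=\supp X$ is a clique, then $RG^{g,X}(G)=RG^{g,X}(G^{\max})$. Otherwise choose $a,b\in J$, possibly equal, with
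$a\not\sim b$. Let $G'$ be $G^{\max}$ with this one edge or loop removed. Then $\Theta^{g,X}$ factors through
$\HH_*^{g,X}(G')$. In $G'$ the set $J$ is split, with $A=\{a\}$, $B=\{b\}\setminus\{a\}$ and $K=J\setminus\{a,b\}$. So
$\Theta^{g,X}=0$ by (i).

(iii) By (ii), the kernel of $\Theta$ is the sum of the $\HH_*^{g,X}(G)$ for which $J=\supp X$ is not a clique. Suppose
that $G$ is triangulable. We show that every such $J$ is split. If $J$ contains a loopless vertex $v$, take $A=\{v\}$, let
$K$ be its set of neighbors in $J$, and let $B$ be the rest. If all vertices of $J$ are looped, use Dirac's theorem
\cite{Di}: a simple graph which has no hole and is not complete can be disconnected by removing a complete subgraph,
possibly empty. Now (i) shows that $\Theta$ is injective, and \eqref{formula} follows from (ii) and \eqref{gs}.

Suppose that $G$ is not triangulable. If two loopless vertices are adjacent, then $\ker\Theta$ is infinite-dimensional by
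Theorem \ref{ab}(i). So assume that all neighbors of loopless vertices are looped. If the neighbors of some loopless vertex
do not form a clique, apply Proposition \ref{theta}(a). Otherwise $G$ has a hole. Each vertex of the hole has two
nonadjacent neighbors, and so must be looped. Then Proposition \ref{theta}(b) applies. \qed

\medskip
Corollary \ref{glue} follows at once. The complex $RG^{g,X}(G)$ depends only on the subgraph induced on $\supp X$, and a
support contained in neither $I_1$ nor $I_2$ is split. The terms $\mathsf R_*$ match edge by edge.

\section{The Euler characteristic}\label{eul}

\subsection{A lemma on central elements.}
The following is a version, for complexes, of Stallings' argument \cite{St} for Gottlieb's theorem.

\begin{lemma}\label{stall}
Let $\Pi$ be a group with a central element $t$ of infinite order. Let $C$ be a bounded complex of $\kk\Pi$-modules, each a
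finite sum of modules induced from characters of finite subgroups. If $t$ acts trivially on $H_*(C)$, then
$\sum_n(-1)^n\dim(C_n)_\Pi=0$.
\end{lemma}

\begin{proof}
The chain map $1-t$ is zero on homology. By induction on the number of nonzero homology groups, using truncations, some power
$(1-t)^N$ is zero in the derived category. Since $C$ is a bounded complex of projectives, this power is null-homotopic.

The Hattori--Stallings trace of an endomorphism of a finitely generated projective module lies in
$\kk\Pi/[\kk\Pi,\kk\Pi]$, which has the conjugacy classes of $\Pi$ as a basis. The alternating sum of the traces of a
null-homotopic chain map is zero. Let $\rho$ be the alternating sum for the identity of $C$. Then $(1-t)^N\rho=0$.

Each $C_n$ is a sum of modules $\kk\Pi f$, where $f$ is an idempotent in the group algebra of a finite subgroup, and $\rho$ is
the signed sum of these idempotents. So $\rho$ involves only elements of finite order, whereas $t^j\rho$, for $j\geq1$,
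involves only elements of infinite order. Hence $(1-t)^N\rho=0$ implies $\rho=0$. The augmentation sends $f$ to
$\dim(\kk\Pi f)_\Pi$, and applying it to $\rho$ gives the result.
\end{proof}

\subsection{Twisting along forbidden arcs.}
Call an arc \textbf{forbidden} if it is admissible for $G^\circ$ but not for $G$. This means that its two ends carry the same
loopless label. The word admissible, on its own, still refers to $G$.

Let $\sigma$ be a system of forbidden arcs, with stabilizer $\Pi_\sigma\subset\Mod$. Let $C^\sigma$ be the part of
$C(G^\circ)$ spanned by the filling systems $\sigma\sqcup\beta$ with $\beta$ admissible. We give it the differential which
deletes only arcs of $\beta$, and put
$$\chi(\sigma)=\sum_n(-1)^{n-m}\dim(C^\sigma_n)_{\Pi_\sigma}.$$
As a graded space, $C(G^\circ)$ is the direct sum of the $C^\sigma$, and $C^\emptyset=C(G)$. So \eqref{coinv} gives
\begin{equation}\label{sum}
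\chi^{g,X}(G^\circ)=\chi^{g,X}(G)+\sum_{[\sigma]}\chi(\sigma),
\end{equation}
where the sum is over the $\Mod$-orbits of nonempty systems of forbidden arcs. Note that all corners on a given boundary circle
of $R_\sigma$ have the same loopless label. No admissible arc has both ends on one such circle.

\begin{lemma}\label{twist}
If $\sigma$ is nonempty and does not quasi-fill, then $\chi(\sigma)=0$.
\end{lemma}

\begin{proof}
For each boundary circle of $R_\sigma$, take a parallel curve just inside $R_\sigma$. Let $t$ be the product of the right Dehn
twists along these disjoint curves. The group $\Pi_\sigma$ contains $t$ and permutes the curves, so $t$ is central in it.

Some component $R$ of $R_\sigma$ is not a disc with at most one interior marked point. Let $\gamma$ be one of our curves in $R$,
and suppose that it bounds a disc in $S$ containing at most one marked point. Such a disc contains no essential arc, so it misses
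$\sigma$. It is then all of $R$ apart from a collar, contrary to the choice of $R$. Thus $\gamma$ bounds no such disc, and $t$ has
infinite order. By Lemma \ref{stall}, it now suffices to prove that each of the twists acts trivially on $H_*(C^\sigma)$.

Let $\mathcal A$ be the simplicial complex of admissible arc systems $\beta$ in $R_\sigma$. Let $\mathcal A^\infty$ be the
subcomplex on which $\sigma\sqcup\beta$ does not fill. Since $\sigma$ itself does not fill, $C^\sigma$ is the chain complex of the
pair $(\mathcal A,\mathcal A^\infty)$, shifted and tensored with $\det(\sigma)\otimes\det(P)$. The twists act trivially on this last
factor.

Fix a boundary circle with $r$ corners, and orient it. Let $\eta$ be the homeomorphism of $R_\sigma$, supported in a collar, which
turns this circle forward by one side. Then $\eta^r$ is the corresponding twist or its inverse. We construct a homotopy from the
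identity of $(\mathcal A,\mathcal A^\infty)$ to $\eta$, in the manner of the flows of \cite{Ha} and \cite{KLP}.

Represent a point of $\mathcal A$ by disjoint bands of parallel paths, with widths equal to its barycentric coordinates. At each
corner of our circle, the arriving bands combine into one band, of some width $w\geq0$. For $0\leq s\leq1$, split off from it the
strip of width $sw$ on the side facing the next corner. Drag the end of this strip along the boundary to that corner. Do this at all
corners of the circle simultaneously. The paths remain disjoint, since their order along the circle is unchanged. Each moved path
keeps the labels of its two ends, which are adjacent and different. It is therefore essential, admissible, and not isotopic to a
side. Collecting isotopic paths and adding their widths, we get a point of $\mathcal A$.

On each closed simplex, the new widths depend continuously on $s$ and on the old widths, and the construction agrees on common
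faces. So it defines a homotopy, from the identity at $s=0$ to $\eta$ at $s=1$. If $\sigma\sqcup\beta$ does not fill, it misses a
simple closed curve which is not null-homotopic in $S\setminus P$. The dragging can be done in a collar disjoint from this curve.
Hence the homotopy preserves $\mathcal A^\infty$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{euler}.}
By Lemma \ref{twist}, only quasi-filling $\sigma$ contribute to \eqref{sum}. Such a $\sigma$ is connected, so all its endpoints have
the same loopless label $v$. Let $P_v$ be the set of all points labeled $v$, and put $m_v=\#P_v$.

The only admissible arcs in $R_\sigma$ are spokes, joining the interior marked point of a polygon to its corners. A set of spokes
completes $\sigma$ to a filling system exactly when it reaches every interior marked point. So $C^\sigma\neq0$ if and only if the
labels of all interior marked points are adjacent to $v$. As $v\not\sim v$, this says that the set of endpoints of $\sigma$ is
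exactly $P_v$, and that $v$ is one of the vertices counted by $u(J)$.

In that case $C^\sigma$ is the tensor product of $\det(\sigma)\otimes\det(P)$, placed in degree $\#\sigma$, with one factor for each
$p\in P\setminus P_v$. This factor is spanned by the nonempty sets of spokes at $p$. It is the chain complex of a simplex shifted by
one, so its homology is canonically $\kk$, in degree one. Since these classes are odd, $H_*(C^\sigma)$ is the $\Pi_\sigma$-module
$$\det(\sigma)\otimes\det(P)\otimes\det(P\setminus P_v)\cong\det(\sigma)\otimes\det(P_v),$$
in degree $\#\sigma+m-m_v$. The group $\Pi_\sigma$ is finite, so taking coinvariants commutes with homology. The systems $\sigma$ with
a given label $v$ therefore contribute
$$\sum_n(-1)^{n-m_v}\dim B_n(P_v)_{\Mod}=e(\M_{g,m}/\Sigma_X)$$
to \eqref{sum}, where the equality is \eqref{pd} with $P'=P_v$. Summing over the $u(J)$ choices of $v$ proves \eqref{eul1}.

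If $G$ has no hole, then $G^\circ$ is triangulable. Theorem \ref{main} gives
$\chi^{g,X}(G^\circ)=\epsilon(J)\,e(\M_{g,m}/\Sigma_X)$, and \eqref{eul2} follows. \qed

\end{document}
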